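\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}\def\E{\mathbb E}\def\F{\mathbb F}\def\W{\mathbb W}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cO{\mathcal O}
\def\cQ{\mathcal Q}\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cW{\mathcal W}\def\cX{\mathcal X}
\def\bQ{{\bm Q}}\def\bX{{\bm X}}
\def\fg{\mathfrak g}\def\fo{\mathfrak o}
\def\os{{\overline s}}\def\rD{\mathrm D}\def\rd{\mathrm d}\def\ssc{\mathrm{sc}}
\def\src{\mathsf s}\def\tgt{\mathsf t}
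\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ima}{im}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\coker}{coker}

\title{A Short Proof of the Quotient Theorem in Polyfold Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's quotient theorem for actions of compact Lie groups with finite isotropy on regular tame strong polyfold bundles. Slices are given by a center of mass formula, and the sc-Fredholm property descends because the equation of a slice can be appended to a filling. The construction uses no implicit function theorem. It therefore needs no level shift and no passage to an open subset, and it works in any dimension. We also determine exactly when the quotient section is orientable. The orientation clause of the original theorem holds whenever the adjoint representation preserves orientation, in particular for connected groups, but it fails for $O(2)$.
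\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the polyfold theory of Hofer, Wysocki and Zehnder \cite{HWZ}, a compactified moduli space is described as the zero set of a sc-Fredholm section $s$ of a strong polyfold bundle $p:W\to Z$. Such a section can be perturbed to a transverse one. When a compact Lie group $G$ acts on the problem, one would like the perturbation to respect the action. If all isotropy groups are finite, the natural way to achieve this is to divide by $G$ first and perturb afterwards.

Zhou \cite{Zhou} proved the quotient theorem that makes this possible, and applied it to $S^1$-equivariant transversality. The purpose of this paper is to give a much shorter proof. The definitions of a regular bundle and of a group action are Zhou's, but we use none of the results of \cite{Zhou}.

\subsection{Main result}
Let $\fg$ be the Lie algebra of $G$. Since $G$ is compact, $\det\Ad_g=\pm1$ for every $g\in G$.

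\begin{theorem}\label{thm:main}
Let $p:W\to Z$ be a regular tame strong polyfold bundle (Definition \ref{def:regular}) with a proper sc-Fredholm section $s$. Suppose that a compact Lie group $G$ acts sc-smoothly on $p$ (Definition \ref{def:action}), that every point of $Z$ has finite isotropy in $G$, and that $s$ is equivariant. Then we have the following.
\begin{enumerate}
\item\label{m1} $W/G\to Z/G$ is a tame strong polyfold bundle, and the quotient map $\pi_G:W\to W/G$ is a sc-smooth strong bundle map.
\item\label{m2} There is a proper sc-Fredholm section $\os:Z/G\to W/G$ with $\pi_G^*\os=s$.
\item\label{m3} Once $\fg$ is oriented, the orientations of $\os$ correspond bijectively to the orientations $\fo$ of $s$ that satisfy $g_*\fo=(\det\Ad_g)\,\fo$ for all $g\in G$.
\end{enumerate}
\end{theorem}

Our overall plan is that of \cite{Zhou}: the objects of the quotient are points of slices, and its morphisms are germs of local lifts of the action. Restricting a groupoid to slices is classical in finite dimensions \cite{MM,RS}; see \cite{CDJ} for a recent slice theorem for actions on Lie groupoids. We know of no other proof for polyfolds. The simplification comes from four changes.

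\emph{Slices.} In \cite{Zhou} they come from an implicit function theorem followed by Filippenko's normal form for submersions \cite{Fil}. This costs two levels and works only at smooth points. We write down a locally equivariant map $f$ to $G$ as a center of mass. Then $x\mapsto f(x)^{-1}x$ is a sc-smooth retraction, so its image is an M-polyfold by definition. Producing slices by averaging into a representation is an idea of Gleason \cite{Gle}, see also Palais \cite{Pal}. The center of mass on a compact group is in the spirit of Grove and Karcher \cite{GK}.

\emph{The sc-Fredholm property.} Both \cite{Fil} and \cite{Zhou} restrict a filling to a smaller domain and must then restore its normal form. For this, \cite{Zhou} moves the slice into a good position, using infinite dimensionality, and loses a third level. We keep the domain and add the equation of the slice to the target. The contracting part of the normal form does not change.

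\emph{Local lifts.} Their group properties are obtained in \cite[Appendix A]{Zhou} by comparing chains of equivalences. We deduce them from the fact that a continuous map from a connected space to a discrete set is constant.

\emph{Properness.} We do not construct actions of the new isotropy groups on the slices, nor count their orbits. One subsequence argument shows that the quotient groupoid is both proper and paracompact.

\subsection{Applications}
Write $Z^k$ for $Z$ with its levels shifted up by $k$. For infinite-dimensional $Z$, parts (1) and (2) of \cite[Theorem 1.1]{Zhou} provide an invariant open set $\widehat Z\subset Z^2$ containing $Z_\infty$, a quotient bundle over $\widehat Z/G$, and a proper sc-Fredholm section over $\widehat Z^1/G$. Part (3) asserts that $\os$ is orientable if $G$ preserves an orientation of $s$.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, we have the following.
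\begin{enumerate}
\item\label{c1} The conclusions also hold for $W^k\to Z^k$, for every $k\ge0$. In particular, parts (1) and (2) of \cite[Theorem 1.1]{Zhou} hold with $\widehat Z=Z^2$.
\item\label{c2} Suppose that $G$ preserves an orientation of $s$. Then $\os$ is orientable if and only if $\det\Ad_g=1$ for every $g\in G$ that maps some connected component of $Z$ to itself. This is automatic if $G$ is connected, abelian or finite.
\end{enumerate}
\end{corollary}

Thus we prove part (3) of \cite[Theorem 1.1]{Zhou} with an added condition, and the condition is necessary. Example \ref{ex:O2} is a counterexample to that part as printed. Theorem \ref{thm:main} also settles the questions on level shifts in \cite[Remark 2.2]{Zhou}, see Remark \ref{rmk:shift}.

\subsection{Organization and notation}
Section \ref{s2} constructs slices in M-polyfolds and restricts sc-Fredholm sections to them. Section \ref{s3} proves parts \eqref{m1} and \eqref{m2} of Theorem \ref{thm:main}. Section \ref{s4} treats orientations and proves Corollary \ref{cor:main}. We take sc-calculus from \cite[Chapter 1]{HWZ} and recall the other foundational facts where they are needed. Numbering in \cite{HWZ,Zhou} refers to the arXiv versions. The following conventions are in force.
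\begin{itemize}
\item $\E,\F,\W$ are sc-Banach spaces. Topological terms refer to level $0$.
\item A bundle map and the map it covers are denoted by the same letter.
\item A \textbf{local isomorphism} of a strong bundle $\cE\to\cX$ is a strong bundle isomorphism $\varphi:\cE|_{\cD}\to\cE|_{\cD'}$ with $\cD,\cD'\subset\cX$ open. Its \textbf{germ} at $x\in\cD$ is written $[\varphi]_x$. Two germs are equal if the maps agree on all fibers over some neighborhood of $x$.
\end{itemize}

\section{Slices of M-polyfolds}\label{s2}
This section contains the analysis. Its result is the following local theorem.

\begin{theorem}\label{thm:slice}
Let $P:\cE\to\cX$ be a tame strong M-polyfold bundle, and let $a$ be a locally free local $G$-action near a point $x_0\in\cX$ (Definition \ref{def:local}). The point $x_0$ need not be smooth. Then we have the following.
\begin{enumerate}
\item\label{t1} There is a $G$-slice $(\cU,V,f)$ around $x_0$ (Definition \ref{def:slice}).
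\item\label{t2} The restriction of $\cE$ to $\cS=f^{-1}(\Id)$ is a tame strong M-polyfold bundle, and $(h,w)\mapsto a_h(w)$ is a strong bundle isomorphism $V\times\cE|_{\cS}\to\cE|_{\cU}$.
\item\label{t3} Every sc-Fredholm section of $\cE$ restricts to a sc-Fredholm section of $\cE|_{\cS}$.
\end{enumerate}
\end{theorem}

\subsection{M-polyfolds and strong bundles}
Let $C=[0,\infty)^m\times\E$ be a partial quadrant. For $y\in C$, the \textbf{degeneracy index} $d(y)$ is the number of zeros among the first $m$ coordinates of $y$. Let $C_y\subset\R^m\times\E$ be the subspace on which those same coordinates vanish.

\begin{definition}[{\cite[Definitions 2.17 and 2.26]{HWZ}}]
Let $U\subset C$ be open. A \textbf{sc-retraction} is a sc-smooth map $r:U\to U$ with $r\circ r=r$. It is \textbf{tame} if $d\circ r=d$ and if, at each smooth point $y$ of $O=r(U)$, the space $T_yO=\Ima\rD r_y$ has a sc-complement contained in $C_y$. A \textbf{strong bundle retraction} of $U\lhd\F$ is an idempotent map $(y,v)\mapsto(r(y),\varrho(y)v)$ that is linear in $v$ and sc-smooth on both $U\times\F$ and $U\times\F^1$.
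\end{definition}

A map on $O$ is sc-smooth if its composition with $r$ is. \textbf{M-polyfolds} and \textbf{strong M-polyfold bundles} are paracompact Hausdorff spaces with compatible charts onto the images of such retractions. They are \textbf{tame} if the retractions $r$ can be chosen tame. A \textbf{strong bundle map} is linear on fibers and sc-smooth for both filtrations. A \textbf{sc$^+$-section} is a section that is sc-smooth for the second filtration.

M-polyfolds are locally path connected, and they are metrizable \cite[Theorem 2.2]{HWZ}. A sc-diffeomorphism between open subsets of tame retracts preserves $d$ at every point; see \cite[\S2.3]{HWZ} or \cite[Propositions 2.9 and 2.10]{FH}.

\subsection{Slices of local group actions}
\begin{definition}\label{def:local}
A \textbf{local $G$-action} near $x_0$ is a strong bundle map $(h,w)\mapsto a_h(w)\in\cE$, defined over a neighborhood of $(\Id,x_0)$ in $G\times\cX$, with the following property. There are open neighborhoods $B$ of $\Id$ and $\cO$ of $x_0$ such that, over $\cO$ and for all $h,k\in B$, the map $a_h$ is a local isomorphism and
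\[
a_{\Id}=\Id,\qquad a_h\circ a_k=a_{hk},
\]
all terms being defined. It is \textbf{locally free} if $a_h(x_0)\ne x_0$ for all $h\ne\Id$ close to $\Id$.
\end{definition}

The next notion is a simplified form of the $G$-slices of \cite{Zhou}.

\begin{definition}\label{def:slice}
A \textbf{$G$-slice} around $x_0$ consists of an open neighborhood $\cU\subset\cO$ of $x_0$, a connected open neighborhood $V=V^{-1}\subset B$ of $\Id$, and a sc-smooth map $f:\cU\to V$ with $f(x_0)=\Id$. Setting
\[
\cS:=f^{-1}(\Id),\qquad \eta(x):=a_{f(x)^{-1}}(x),\qquad N(w):=a_{f(P(w))^{-1}}(w),
\]
we require that $(h,z)\mapsto a_h(z)$ is a bijection $V\times\cS\to\cU$ with inverse $(f,\eta)$.
\end{definition}

Since $a_h(x)=z$ implies $x=a_{h^{-1}}(z)$, a $G$-slice satisfies
\begin{equation}\label{eqn:unique}
a_h(x)\in\cS\iff h=f(x)^{-1},\qquad x\in\cU,\ h\in V.
\end{equation}

\begin{proof}[Proof of part \eqref{t1} of Theorem \ref{thm:slice}]
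Realize $G$ as a closed group of orthogonal matrices, and give the space of all matrices the Hilbert--Schmidt norm. The balls $B_\epsilon=\{g\in G:\|g-\Id\|<\epsilon\}$ are symmetric, and $B_\epsilon B_\delta\subset B_{\epsilon+\delta}$. Fix a chart containing $x_0$. Choose $\epsilon>0$ so small that
\begin{itemize}
\item the nearest point projection $\Pi$ onto $G$ is defined and smooth on the $2\epsilon$-neighborhood of $G$;
\item $B_{4\epsilon}\subset B$, and for $\Id\ne g\in B_{4\epsilon}$ the point $a_g(x_0)$ lies in the chart and differs from $x_0$.
\end{itemize}
Left multiplication by $h\in G$ is an isometry, so $\Pi(hA)=h\Pi(A)$.

The compact set $K=\{a_g(x_0):\epsilon\le\|g-\Id\|\le3\epsilon\}$ does not contain $x_0$. By the Hahn--Banach theorem and compactness, there is a bounded linear map $\lambda$ from level $0$ of the ambient space of the chart to some $\R^q$ with $\lambda(x_0)\notin\lambda(K)$. Composing $\lambda$ with a bump function on $\R^q$ gives a sc-smooth function $b\ge0$ on the chart that is positive at $x_0$ and vanishes near $K$. Hence $x_0$ has an open neighborhood $\cO_1\subset\cO$ such that, for $x\in\cO_1$, we have $b(x)>0$ and the formulas
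\[
\omega_x(g):=b\big(a_{g^{-1}}(x)\big)\ \text{ for } g\in B_{3\epsilon},\qquad \omega_x(g):=0\ \text{ for } g\notin B_\epsilon
\]
make sense and are consistent. They define a sc-smooth function on $G\times\cO_1$. Using Haar measure, put
\[
c(x):=\frac{\int_G g\,\omega_x(g)\,\rd g}{\int_G\omega_x(g)\,\rd g},\qquad f(x):=\Pi(c(x))\,\Pi(c(x_0))^{-1}.
\]
The matrix $c(x)$ is an average of elements of $B_\epsilon$, so it lies in the domain of $\Pi$. The map $f:\cO_1\to G$ is sc-smooth by Lemma \ref{lemma:int} below, and $f(x_0)=\Id$.

Let $h\in B_\epsilon$ and suppose that $x$ and $a_h(x)$ lie in $\cO_1$. Then $\omega_{a_h(x)}(g)=\omega_x(h^{-1}g)$. Indeed, both sides vanish for $g\notin B_{2\epsilon}$, and both equal $b(a_{g^{-1}h}(x))$ for $g\in B_{2\epsilon}$. Invariance of the measure gives $c(a_h(x))=h\,c(x)$, and so
\begin{equation}\label{eqn:equi}
f(a_h(x))=h\,f(x).
\end{equation}

Finally, choose a connected open neighborhood $V=V^{-1}\subset B_\epsilon$ of $\Id$ and an open neighborhood $\cO_2\subset\cO_1$ of $x_0$ with $a_V(\cO_2)\subset\cO_1$. Restrict $f$ to the open set
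\[
\cU:=\{x\in\cO_1: f(x)\in V,\ a_{f(x)^{-1}}(x)\in\cO_2\},
\]
so that $\cS=\{z\in\cO_2:f(z)=\Id\}$. If $x\in\cU$, then $\eta(x)\in\cS$ by \eqref{eqn:equi}, and $x=a_{f(x)}(\eta(x))$. If $(h,z)\in V\times\cS$, then \eqref{eqn:equi} gives $f(a_h(z))=h$. Hence $a_h(z)\in\cU$ and $\eta(a_h(z))=z$.
\end{proof}

We used the following form of differentiation under the integral sign. A version of it appears, for another purpose, in \cite[Appendix C]{Zhou}.

\begin{lemma}\label{lemma:int}
If $\cX$ is an M-polyfold and $F:G\times\cX\to\R^q$ is sc-smooth, then so is $\overline F(x)=\int_GF(g,x)\,\rd g$.
\end{lemma}
\begin{proof}
After composing with a retraction, we may replace $\cX$ by an open subset $U$ of a partial quadrant in $\E$. A $\ssc^0$ map $U\to\R^q$ is $\ssc^1$ exactly when, for each $j\ge1$, it is $C^1$ on $U_j$ and its differential extends to a continuous map $U_j\times\E_{j-1}\to\R^q$ \cite[Proposition 1.5]{HWZ}. Continuity and the $C^1$ property survive integration over a compact parameter space. So $\overline F$ is $\ssc^1$, and $T\overline F$ is the integral of the partial tangent map $G\times TU\to T\R^q$ of $F$. That map is again sc-smooth, and the lemma follows by induction.
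\end{proof}

\begin{proof}[Proof of part \eqref{t2} of Theorem \ref{thm:slice}]
The map $\eta:\cU\to\cU$ is sc-smooth and idempotent, with image $\cS$. Take any tame strong bundle chart $(r,\varrho)$ on $U\lhd\F$ around a point of $\cS$, and regard $O=r(U)$ as an open subset of $\cU$. Replacing $O$ by $O\cap\eta^{-1}(O)$, and $U$ by the preimage of this set under $r$, we may assume $\eta(O)\subset O$. Put
\begin{equation}\label{eqn:retract}
\tilde r:=\eta\circ r.
\end{equation}
Then $(y,v)\mapsto(\tilde r(y),\varrho(\tilde r(y))v)$ is a strong bundle retraction of $U\lhd\F$ onto $\cE|_{\cS\cap O}$. In these charts the inclusion of $\cS$ is sc-smooth, and a map into $\cS$ is sc-smooth as soon as it is sc-smooth into $\cX$. The same holds for the bundles. Hence the charts are compatible, and $(h,w)\mapsto a_h(w)$ and $(f\circ P,N)$ are mutually inverse strong bundle maps.

It remains to see that $\tilde r$ is tame. Each $x\in O$ is carried to $\eta(x)$ by one of the local sc-diffeomorphisms $a_h$. So $d(\eta(x))=d(x)$, and $d\circ\tilde r=d$. At a smooth point $z\in\cS\cap O$, the product decomposition gives a sc-splitting
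\begin{equation}\label{eqn:split}
T_zO=\fg_z\oplus T_z\cS,
\end{equation}
where $\fg_z=\ker\rD\eta_z$ is the image of the derivative of $h\mapsto a_h(z)$ at $\Id$. A quadrant coordinate that vanishes at $z$ has a minimum along this map at $h=\Id$. Therefore $\fg_z\subset C_z$. If $\mathbb A\subset C_z$ is a sc-complement of $T_zO$, then $\mathbb A\oplus\fg_z\subset C_z$ is a sc-complement of $T_z\cS$.
\end{proof}

\subsection{Restrictions of sc-Fredholm sections}
\begin{definition}[{\cite[Definitions 3.4--3.8]{HWZ}}]\label{def:fred}
A sc-smooth section $s$ is \textbf{regularizing} if $x\in\cX_{j+1}$ whenever $x\in\cX_j$ and $s(x)$ lies on level $j+1$ of its fiber. It is \textbf{sc-Fredholm} if, in addition, every smooth point is the origin of a tame strong bundle chart $(r,\varrho)$ on $U\lhd\F$ that carries a sc-smooth map $\hat s:U\to\F$, called a \textbf{filling}, with the following properties.
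\begin{enumerate}
\item[(F1)] $\hat s=s$ on $O=r(U)$.
\item[(F2)] The map $\Sigma(y):=\big(1-\varrho(r(y))\big)\hat s(y)$ vanishes only on $O$.
\item[(F3)] $\rD\Sigma_0$ restricts to an isomorphism $\ker\rD r_0\to\ker\varrho(0)$.
\item[(F4)] There are a strong bundle isomorphism $A:U\lhd\F\to U'\lhd(\R^q\times\W)$ and a $\ssc^+$-section $\gamma$ such that $A_*\hat s-\gamma$ is a basic germ. Here $U'\subset([0,\infty)^m\times\R^k)\times\W$ is open, and $A$ covers a map $\alpha$ with $\alpha(0)=0$.
\end{enumerate}
A \textbf{basic germ} vanishes at $0$ and has $\W$-component $(u,w)\mapsto w+\Theta(u,w)$, where for every $j$ and $\epsilon>0$ one has $\|\Theta(u,w)-\Theta(u,w')\|_j\le\epsilon\|w-w'\|_j$ near $0$ on level $j$.
\end{definition}

The definition leaves us free to enlarge $\F$. It also puts no condition on the $\R^q$-component of a basic germ beyond sc-smoothness and vanishing at $0$. The proof uses these two freedoms.

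\begin{proof}[Proof of part \eqref{t3} of Theorem \ref{thm:slice}]
Since $\cS_j=\cS\cap\cX_j$, the restriction is regularizing. Let $z\in\cS$ be smooth, and take $r,\varrho,\hat s,A,\gamma$ for $s$ at $z$. Let $n=\dim G$, and let $\tau$ be the composition of $f$ with a chart of $G$ that sends $\Id$ to $0\in\R^n$. Shrink $O$ as before, so that $\tau$ is defined on $O$ and $\eta(O)\subset O$. With $\tilde r$ as in \eqref{eqn:retract}, we present $\cE|_{\cS\cap O}$ as the image of the tame strong bundle retraction
\[
(y,v,t)\longmapsto\big(\tilde r(y),\ \varrho(\tilde r(y))v,\ 0\big)\qquad\text{of } U\lhd(\F\times\R^n).
\]
We claim that
\[
\hat s'(y):=\big(\hat s(y),\ \tau(r(y))\big)
\]
is a filling of $s|_{\cS}$. Property (F1) holds because $\tau$ vanishes on $\cS$. The map in (F2) is now
\[
\Sigma'(y)=\Big(\big(1-\varrho(\tilde r(y))\big)\hat s(y),\ \tau(r(y))\Big).
\]
Suppose $\Sigma'(y)=0$. The second component gives $r(y)\in\cS$, so $\tilde r(y)=r(y)$. The first component then reads $\Sigma(y)=0$. Hence $y=r(y)\in\cS$, which proves (F2).

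For (F3), note that $\varrho(\tilde r(y))$ annihilates the first component of $\Sigma'(y)$, and that $\Sigma'(0)=0$. Differentiating shows that $\rD\Sigma'_0$ takes values in $\ker\varrho(0)\times\R^n$, which is the kernel of the new fiber projection. By \eqref{eqn:split}, $\ker\rD\tilde r_0=\ker\rD r_0\oplus\fg_z$. For $\xi\in\ker\rD r_0$, the derivatives of $r$ and $\tilde r$ along $\xi$ both vanish, so $\rD\Sigma'_0\,\xi=(\rD\Sigma_0\,\xi,0)$. Thus
\[
\rD\Sigma'_0|_{\ker\rD\tilde r_0}=\begin{pmatrix}\rD\Sigma_0&*\\0&\rD\tau_z\end{pmatrix}:\ \ker\rD r_0\oplus\fg_z\longrightarrow\ker\varrho(0)\times\R^n.
\]
The first diagonal entry is an isomorphism by (F3) for $\hat s$. The second is one because $f(a_h(z))=h$. This proves (F3).

For (F4), use $A\times\Id_{\R^n}$ and the $\ssc^+$-section $(\gamma,0)$. The resulting map is
\[
\big(A_*\hat s-\gamma,\ \tau\circ r\circ\alpha^{-1}\big):\ U'\longrightarrow(\R^q\times\W)\times\R^n=\R^{q+n}\times\W.
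\]
It vanishes at $0$ and has the same $\W$-component as $A_*\hat s-\gamma$. So it is a basic germ.
\end{proof}

\section{Finite Isotropy Quotients of Polyfold Bundles}\label{s3}
In this section we prove parts \eqref{m1} and \eqref{m2} of Theorem \ref{thm:main}. Section \ref{ss:reg} recalls the definitions, Section \ref{ss:act} produces local actions, and Section \ref{ss:quo} assembles their slices.

\subsection{Regular strong polyfold bundles}\label{ss:reg}
\begin{definition}[{\cite[Definitions 7.3 and 8.4]{HWZ}}]\label{def:ep}
An \textbf{ep-groupoid} $(\cX,\bX)$ is a groupoid whose objects $\cX$ and morphisms $\bX$ form M-polyfolds, whose structure maps are sc-smooth, and whose source and target maps $\src,\tgt$ are local sc-diffeomorphisms. It must also be \textbf{proper}: each object has an open neighborhood $\cV$ for which $\tgt:\src^{-1}(\overline{\cV})\to\cX$ is a proper map.

A \textbf{tame strong bundle} over it is a tame strong M-polyfold bundle $P:\cE\to\cX$ with an action $\mu:\bX\times_{\cX}\cE\to\cE$ of the groupoid. The map $\mu$ must be a strong bundle map covering $\tgt$ and a local sc-diffeomorphism.
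\end{definition}

We write $|\cdot|$ for passage to orbit spaces. Letting the morphisms near $\theta\in\bX$ act defines a local isomorphism $R_\theta$ of $\cE$ near $\src(\theta)$. By \cite[Proposition 7.4, Theorem 7.1]{HWZ}, the automorphism group $\stab_x$ of an object $x$ is finite, and $x$ has arbitrarily small \textbf{local uniformizers}. These are open neighborhoods $\cV$ such that $\stab_x$ acts on $\cE|_{\cV}$ by the maps $R_\theta$, and the groupoid restricted to $\cV$ is $\stab_x\ltimes\cV$. They may be taken connected. Two vectors over $\cV$ have the same image in $|\cE|$ exactly when they lie in one $\stab_x$-orbit. In particular,
\begin{equation}\label{eqn:discrete}
\text{the fibers of $\cE\to|\cE|$ are discrete.}
\end{equation}

A \textbf{tame strong polyfold bundle} is a map $p:W\to Z$ of paracompact Hausdorff spaces identified with such a map $|\cE|\to|\cX|$, up to equivalence \cite[\S16.3]{HWZ}. An equivalence is a fully faithful strong bundle functor that is locally a strong bundle isomorphism and induces a homeomorphism of orbit spaces. For example, pulling back along $\coprod\cU_i\to\cX$, for an open cover $\{\cU_i\}$, gives an equivalent structure.

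Strong bundle maps of polyfold bundles are represented by strong bundle functors between such structures. Two representatives of one map differ locally by the maps $R_\theta$. A sc-Fredholm section is represented by a sc-Fredholm section of $\cE$ that commutes with all $R_\theta$, and we use the same letter for both. It is \textbf{proper} if its zero set in $Z$ is compact.

\begin{definition}[{\cite[\S3.5]{Zhou}}]\label{def:regular}
The bundle is \textbf{regular} if each $x\in\cX$ has a local uniformizer $\cV$ with the following properties.
\begin{enumerate}
\item[(R1)] If $\theta\in\stab_x$ and $R_\theta$ is the identity over a nonempty open subset of $\cV$, then it is the identity over $\cV$.
\item[(R2)] Let $\cW\subset\cV$ be a connected uniformizer around $x$. A strong bundle automorphism of $\cE|_{\cW}$ that maps each vector into its own $\stab_x$-orbit equals $R_\theta$ for some $\theta\in\stab_x$.
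\end{enumerate}
\end{definition}

Both properties pass to smaller uniformizers around $x$.

\subsection{Group actions and their local lifts}\label{ss:act}
\begin{definition}[{\cite[\S3.5]{Zhou}}]\label{def:action}
A \textbf{sc-smooth $G$-action} on $p$ is a homomorphism $\mathfrak P$ from $G$ to the automorphism group of $p$ in the category of strong polyfold bundles, subject to a local condition. Near each point of $G\times Z$, and in suitable structures on source and target, the maps $\mathfrak P(h)$ are represented by a strong bundle functor that is sc-smooth jointly in $h$ and the bundle variable.
\end{definition}

From now on we assume the hypotheses of Theorem \ref{thm:main} and fix a regular tame structure $P:\cE\to\cX$. Since equivalences are locally isomorphisms, local representatives can be moved to this structure. All we use from Definition \ref{def:action} is the induced action on $W$ and the following statement.
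\begin{enumerate}
\item[(A)] Over a neighborhood of each $(g,x)\in G\times\cX$ there is a strong bundle map $(h,w)\mapsto\Lambda_h(w)\in\cE$ such that $|\Lambda_h(w)|=h|w|$ and $\Lambda_g$ is a local isomorphism.
\end{enumerate}
The last assertion holds because local representatives of $\mathfrak P(g)$ and $\mathfrak P(g^{-1})$ compose, in either order, to representatives of the identity, that is, to maps $R_\theta$. By (A), the actions on $W$ and $Z$ are continuous.

\begin{definition}
A \textbf{lift} of $g\in G$ is a local isomorphism $\varphi$ of $\cE$ with $|\varphi(w)|=g|w|$ for all $w$ in its domain. We regard $g$ as part of the data of the lift and of its germs.
\end{definition}

Compositions and inverses of lifts are lifts of the corresponding products and inverses. Each $R_\theta$ is a lift of $\Id$.

\begin{lemma}\label{lemma:lift}
Lifts have the following properties.
\begin{enumerate}
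\item\label{l1} If $g|w|=|w'|$, then some lift of $g$ maps $w$ to $w'$.
\item\label{l2} Near any point $x$ of its domain, a lift of $\Id$ equals $R_\theta$ for some $\theta$ with $\src(\theta)=x$.
\item\label{l3} Let $\varphi,\psi$ be lifts of $g$ with $\varphi(x)=\psi(x)$. If $[\varphi]_z=[\psi]_z$ for points $z$ arbitrarily close to $x$, then $[\varphi]_x=[\psi]_x$.
\item\label{l4} Every lift $\varphi$ satisfies $\varphi\circ s=s\circ\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{l1} Compose $\Lambda_g$ with a suitable $R_\theta$.

\eqref{l2} After composing with some $R_\theta$, the lift $\varphi$ fixes $x$. Take $\cV$ as in Definition \ref{def:regular} and a connected uniformizer $\cW\subset\cV$ around $x$ with $\varphi(\cW)\subset\cV$. Then $\varphi$ maps each $\stab_x$-orbit in $\cE|_{\cW}$ into itself. The orbits are finite and $\varphi$ is injective, so $\varphi$ is an automorphism of $\cE|_{\cW}$. Now apply (R2).

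\eqref{l3} By \eqref{l2}, $\psi^{-1}\varphi=R_\theta$ near $x$ with $\theta\in\stab_x$. Now apply (R1).

\eqref{l4} By equivariance, $\varphi(s(x))$ and $s(\varphi(x))$ have the same image in $W$. They lie in the same fiber, so they differ by an element of $\stab_{\varphi(x)}$. This group fixes $s(\varphi(x))$.
\end{proof}

\begin{lemma}\label{lemma:local}
Let $x\in\cX$.
\begin{enumerate}
\item\label{a1} Near $x$ there is a locally free local $G$-action $a$ with $|a_h(w)|=h|w|$. In particular, $a_h$ is a lift of $h$.
\item\label{a2} Let $\varphi$ be a lift of $g$ defined at $x$, and let $a,a'$ be such local actions near $x$ and $\varphi(x)$. Then, over a fixed neighborhood of $x$ and for all $h$ near $\Id$,
\begin{equation}\label{eqn:conj}
\varphi\circ a_h=a'_{ghg^{-1}}\circ\varphi.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{a1} Apply (A) at $(\Id,x)$ and put $a_h=\Lambda_{\Id}^{-1}\circ\Lambda_h$. Let $h,k$ range over a small ball around $\Id$, and let $w$ lie over a small neighborhood of $x$. The vectors
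\[
a_{h^{-1}}a_h(w)\qquad\text{and}\qquad a_{(hk)^{-1}}a_ha_k(w)
\]
depend continuously on $(h,k)$, have image $|w|$ in $W$, and equal $w$ at $h=k=\Id$. By \eqref{eqn:discrete}, they always equal $w$.

Say the first identity holds over the open set $\cO'$. It shows that $a_h$ is a local isomorphism over $\cO'\cap a_h^{-1}(\cO')$, with inverse $a_{h^{-1}}$. After shrinking the neighborhoods, we may therefore apply $a_{hk}$ to the second identity and get $a_ha_k=a_{hk}$. Finally, $a_h(x)=x$ forces $h$ into the finite isotropy group of $|x|$. So $a$ is locally free.

\eqref{a2} The same argument gives $a_{h^{-1}}\varphi^{-1}a'_{ghg^{-1}}\varphi(w)=w$. Apply $\varphi\circ a_h$ to both sides.
\end{proof}

\subsection{Quotients of bundles and sections}\label{ss:quo}
We need some standard facts on \textbf{perfect maps}, that is, closed continuous maps with compact fibers between Hausdorff spaces. They are proper. Perfect images and perfect preimages of paracompact spaces are paracompact \cite[Theorems 3.7.2, 5.1.33 and 5.1.35]{Eng}. The orbit space of a compact group acting on a Hausdorff space is Hausdorff, and the orbit map is perfect.

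\begin{proof}[Proof of parts \eqref{m1} and \eqref{m2} of Theorem \ref{thm:main}]
By Lemma \ref{lemma:local} and Theorem \ref{thm:slice}, we can cover $\cX$ by $G$-slices $(\cU_i,V_i,f_i)$. Passing to an equivalent structure, which is again regular, we may assume that $\cX=\coprod\cU_i$. On each piece we keep its local action, restricted to the pairs $(h,x)\in V_i\times\cU_i$ with $a_h(x)\in\cU_i$. We can now drop the index $i$, since $f$, $\eta$ and $N$ are defined globally. Put
\[
\cQ:=f^{-1}(\Id),\qquad\cF:=\cE|_{\cQ},\qquad\bQ:=\{[\varphi]_z:\ \varphi\text{ is a lift},\ z\in\cQ,\ \varphi(z)\in\cQ\}.
\]
The set $\cQ$ is closed in $\cX$, and $\cF\to\cQ$ is a tame strong M-polyfold bundle by Theorem \ref{thm:slice}. Composition of germs makes $(\cQ,\bQ)$ a groupoid. It acts on $\cF$ by $\mu([\varphi]_z,w)=\varphi(w)$.

Any germ of a lift can be pushed into $\bQ$. Let $\nu(x):=[a_{f(x)^{-1}}]_x$, the germ at $x$ of the lift $a_h$ for the fixed element $h=f(x)^{-1}$. For a lift $\varphi$ and a point $x$ in its domain, define
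\[
\overline\varphi(x):=\nu(\varphi(x))\circ[\varphi]_x\circ\nu(x)^{-1}\in\bQ.
\]
This is a morphism from $\eta(x)$ to $\eta(\varphi(x))$. It equals $[\varphi]_x$ if $x$ and $\varphi(x)$ lie in $\cQ$. From the definition,
\begin{equation}\label{eqn:functor}
\overline{\psi\varphi}(x)=\overline\psi(\varphi(x))\circ\overline\varphi(x),\qquad\mu\big(\overline\varphi(x),N(w)\big)=N(\varphi(w))\quad\text{for }w\in\cE_x.
\end{equation}

\begin{step}\label{st1}
If $\overline\varphi(x_0)=[\psi]_{\eta(x_0)}$, then $\overline\varphi(x)=\overline\psi(\eta(x))$ for all $x\in\cX$ near $x_0$.
\end{step}
Let $k=f(x_0)$ and $l=f(\varphi(x_0))$, so that $\psi=a_{l^{-1}}\varphi\,a_k$ near $\eta(x_0)$. For $x$ near $x_0$, put $z=\eta(x)$. The elements $u=f(\varphi(x))^{-1}l$ and $v=k^{-1}f(x)$ are close to $\Id$, and
\[
\overline\varphi(x)=[a_{ul^{-1}}\,\varphi\,a_{kv}]_z=[a_u\,\psi\,a_v]_z.
\]
By \eqref{eqn:conj}, this equals $[a_h\psi]_z$ with $h$ close to $\Id$. Its target lies in $\cQ$, so $h=f(\psi(z))^{-1}$ by \eqref{eqn:unique}. Hence it equals $\overline\psi(z)$.

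\begin{step}\label{st2}
The set $\bQ$ has a tame atlas in which all structure maps are sc-smooth, $\src,\tgt,\mu$ are local sc-diffeomorphisms, and $\mu$ is a strong bundle map.
\end{step}
The maps $\overline\varphi|_{\cQ}$ are local sections of $\src:\bQ\to\cQ$, and their images cover $\bQ$. If two of them pass through $[\psi]_z$, then by Step \ref{st1} both agree with $\overline\psi$ near $z$. So their images form a basis of a topology in which $\src$ is a local homeomorphism. We pull back the charts of $\cQ$ by $\src$. By Step \ref{st1} again, each $\overline\varphi$ is then sc-smooth on its whole domain in $\cX$.

The unit is $z\mapsto\overline{\Id}(z)$. The inverse of $\overline\varphi(z)$ is $\overline{\varphi^{-1}}(\varphi(z))$, which is sc-smooth in $z$. So inversion is a sc-diffeomorphism, and $\tgt$ is a local sc-diffeomorphism. The composable pairs near a given pair $([\psi]_{\varphi(z_0)},[\varphi]_{z_0})$ are $(\overline\psi(\eta(\varphi(z))),\overline\varphi(z))$, for $z\in\cQ$ near $z_0$. By Step \ref{st1} and \eqref{eqn:functor}, their product is $\overline{\psi\varphi}(z)$, which is sc-smooth in $z$. Finally, $\mu$ is given along $\overline\varphi|_{\cQ}$ by the strong bundle map $N\circ\varphi$. The inverse morphisms provide a local inverse of the same form.

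\begin{step}
$\bQ$ is Hausdorff.
\end{step}
Source, target and group element define a continuous map $\bQ\to\cQ\times\cQ\times G$. So two morphisms that cannot be separated have the form $[\varphi]_x$ and $[\psi]_x$, where $\varphi,\psi$ lift the same $g$ and $\varphi(x)=\psi(x)$. Moreover $\overline\varphi(z)=\overline\psi(z)$ for points $z\in\cQ$ arbitrarily close to $x$. Comparing group elements gives $f(\varphi(z))=f(\psi(z))$. Applying the local action of this element gives $[\varphi]_z=[\psi]_z$. By Lemma \ref{lemma:lift}\eqref{l3}, the two morphisms coincide.

\begin{step}
$(\cQ,\bQ)$ is proper and $\bQ$ is paracompact.
\end{step}
Given a point of $\cQ$, take a neighborhood $\cV\subset\cX$ of it as in Definition \ref{def:ep}, and let $K=\overline{\cV}\cap\cQ$. Consider morphisms $[\varphi_n]_{x_n}\in\bQ$ with $x_n\in K$ and $y_n:=\varphi_n(x_n)\to y$. We claim that a subsequence converges.

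Let $\varphi_n$ lift $g_n$. Since $G$ is compact, we may assume $g_n\to g$. Put $h_n=gg_n^{-1}$, and choose a lift $\psi$ of $g^{-1}$ defined at $y$. For large $n$, the map $\psi\,a_{h_n}\varphi_n$ is a lift of $\Id$ near $x_n$. By Lemma \ref{lemma:lift}\eqref{l2}, its germ at $x_n$ is that of some $R_{\theta_n}$, where
\[
\src(\theta_n)=x_n\in\overline{\cV},\qquad\tgt(\theta_n)=\psi(a_{h_n}(y_n))\longrightarrow\psi(y).
\]
By properness of $(\cX,\bX)$, we may assume $\theta_n\to\theta$. Then $x_n\to x:=\src(\theta)\in K$, and $[R_{\theta_n}]_{x_n}=[R_\theta]_{x_n}$ for large $n$. With $\varphi:=\psi^{-1}R_\theta$ we obtain
\[
[\varphi_n]_{x_n}=[a_{h_n^{-1}}\varphi]_{x_n}=\overline\varphi(x_n)\longrightarrow\overline\varphi(x),
\]
where the second equality is \eqref{eqn:unique}. This proves the claim.

Consequently, for each of the maps
\[
\tgt:\src^{-1}(K)\to\cQ\qquad\text{and}\qquad(\src,\tgt):\bQ\to\cQ\times\cQ,
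\]
a sequence with convergent image has a convergent subsequence. The targets are metrizable, so both maps are closed. Their fibers are discrete and sequentially compact, hence finite. Thus both maps are perfect. The first gives properness of the groupoid, and the second gives paracompactness of $\bQ$.

\begin{step}\label{st5}
The bundle $\cF$ represents $W/G\to Z/G$, the map $N$ represents $\pi_G$, and $s|_{\cQ}$ represents $\os$.
\end{step}
So far we know that $\cF$ is a tame strong bundle over the ep-groupoid $(\cQ,\bQ)$. By Lemma \ref{lemma:lift}\eqref{l1}, two vectors of $\cF$ are related by $\bQ$ exactly when they have the same image in $W/G$. Also, $w$ and $N(w)$ have the same image in $W/G$. So the continuous maps $\cF\hookrightarrow\cE$ and $N:\cE\to\cF$ induce mutually inverse homeomorphisms between $|\cF|$ and $W/G$. In the same way $|\cQ|=Z/G$. The argument applies on every level. The spaces $W/G$ and $Z/G$ are Hausdorff and paracompact, being perfect images of $W$ and $Z$.

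By \eqref{eqn:functor}, the assignments
\[
x\mapsto\eta(x),\qquad\theta\mapsto\overline{R_\theta}(\src(\theta)),\qquad w\mapsto N(w)
\]
form a functor of bundles. It is sc-smooth on morphisms by Step \ref{st2}, because one map $R_\theta$ serves for all morphisms near $\theta$. So it is a strong bundle functor, and it induces $\pi_G$ on orbit spaces. This proves \eqref{m1}.

The section $\os:=s|_{\cQ}$ is $\bQ$-invariant by Lemma \ref{lemma:lift}\eqref{l4}. It is sc-Fredholm by Theorem \ref{thm:slice}\eqref{t3}. Lemma \ref{lemma:lift}\eqref{l4} also gives $N\circ s=\os\circ\eta$, that is, $\pi_G^*\os=s$. The zero set of $\os$ in $Z/G$ is the image of the compact zero set of $s$. This proves \eqref{m2}.
\end{proof}

\begin{remark}\label{rmk:shift}
Let $G$ act freely and sc-smoothly on a tame M-polyfold $\cX$. Apply the construction to the zero bundle. The groupoid $(\cQ,\bQ)$ has trivial automorphism groups, so its local uniformizers are charts. Thus $\cX/G$ is itself a tame M-polyfold, and the quotient map is sc-smooth. This covers the rotation action on the functions in $C^0(S^1)$ with trivial isotropy, the case left open in \cite[Remark 2.2]{Zhou}.
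\end{remark}

\section{Orientation}\label{s4}
We first recall how sc-Fredholm sections are oriented, following \cite[Chapter 6]{HWZ} and \cite{HWZ3}. We then compare $s$ with $\os$.

\subsection{Orientations of sc-Fredholm sections}
Let $x$ be a smooth point. The \textbf{linearizations} $L=\rD(s-\gamma)_x$, where $\gamma$ is a local $\ssc^+$-section with $\gamma(x)=s(x)$, form a convex set of Fredholm operators. So an orientation of one line $\det L=\Lambda^{\max}\ker L\otimes(\Lambda^{\max}\coker L)^*$ orients them all. Let $\mathscr O_{s,x}$ be the set of these two orientations. Local isomorphisms that commute with $s$ push orientations forward.

Orientations propagate along a sc-smooth path $x(t)$ as follows. One chooses $\ssc^+$-sections $\gamma_t,e_{1,t},\dots,e_{l,t}$, sc-smooth in $t$, with $\gamma_t(x(t))=s(x(t))$. They are chosen so that $L_t=\rD(s-\gamma_t)_{x(t)}$ has a surjective \textbf{stabilization}
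\[
(\xi,\lambda)\longmapsto L_t\xi+\textstyle\sum_j\lambda_je_{j,t}(x(t)),\qquad\lambda\in\R^l.
\]
The kernels $K_t$ of the stabilization form a vector bundle. The exact sequence
\[
0\to\ker L_t\to K_t\to\R^l\to\coker L_t\to0
\]
identifies $\det L_t$ with $\Lambda^{\max}K_t$, the vectors of $\ker L_t$ being written first. This defines continuity of orientations along the path, independently of the choices.

An \textbf{orientation} of $s$ is a choice of $\fo_x\in\mathscr O_{s,x}$ at all smooth points that is continuous along sc-smooth paths and invariant under all $R_\theta$. For $g\in G$, the orientation $g_*\fo$ is the pushforward of $\fo$ by lifts of $g$. By Lemma \ref{lemma:lift}\eqref{l2}, it does not depend on the lifts. As in \cite{Zhou}, $G$ \textbf{preserves} $\fo$ if $g_*\fo=\fo$ for all $g$.

\subsection{Quotients of orientations}
We keep the notation of Section \ref{ss:quo} and fix an orientation of $\fg$.

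\begin{lemma}\label{lemma:ori}
There are bijections $\kappa_x:\mathscr O_{\os,\eta(x)}\to\mathscr O_{s,x}$, for $x\in\cX_\infty$, with the following properties.
\begin{enumerate}
\item\label{o1} For a sc-smooth path $x(t)$, they match the continuous orientations along $\eta(x(t))$ with those along $x(t)$.
\item\label{o2} If $\varphi$ is a lift of $g$ defined at $x$, then $\varphi_*\circ\kappa_x=(\det\Ad_g)\;\kappa_{\varphi(x)}\circ\overline\varphi(x)_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:slice}\eqref{t2}, each piece of $\cX$ is a product $V\times\cS$, on which $\cE$ and $s$ are pulled back from $\cS$. The map $\iota_x(\xi)=\frac{\rd}{\rd t}\big|_{t=0}a_{\exp t\xi}(x)$ identifies $\fg$ with $\ker\rD\eta_x$. It is the right-invariant trivialization of $TV$.

A linearization $\overline L$ of $\os$ at $\eta(x)$ pulls back to a linearization $L$ of $s$ at $x$, with
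\[
\ker L=\fg\oplus\ker\overline L,\qquad\coker L=\coker\overline L.
\]
Define $\kappa_x$ by wedging on the left with an oriented basis of $\fg$. A stabilization along $\eta(x(t))$, with kernel bundle $\overline K_t$, pulls back to a stabilization along $x(t)$ with kernel bundle $\fg\oplus\overline K_t$. On these bundles $\kappa$ is again the wedge product with the same basis. This proves \eqref{o1}. Applied to a constant path with varying $\gamma_t$, it also shows that $\kappa_x$ does not depend on $\overline L$.

For \eqref{o2}, let $\beta=\overline\varphi(x)$. By \eqref{eqn:functor} and the continuity of $\overline\varphi$, we have $N\circ\varphi=R_\beta\circ N$ near $x$. So $\varphi$ carries $L$ to the pullback of $\beta_*\overline L$, and it acts on $\ker L/\fg$ and on $\coker L$ as $\beta$ does. Differentiating \eqref{eqn:conj} gives $\rD\varphi_x\circ\iota_x=\iota_{\varphi(x)}\circ\Ad_g$. So $\varphi$ acts on $\fg$ by $\Ad_g$, and \eqref{o2} follows.
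\end{proof}

\begin{proof}[Proof of part \eqref{m3} of Theorem \ref{thm:main}]
Given an orientation $\overline\fo$ of $\os$, put
\begin{equation}\label{eqn:ori}
\fo_x=\kappa_x(\overline\fo_{\eta(x)}).
\end{equation}
By Lemma \ref{lemma:ori}, $\fo$ is continuous along paths, and $\varphi_*\fo=(\det\Ad_g)\fo$ for every lift $\varphi$ of $g$. In particular it is invariant under all $R_\theta$. So it is an orientation of the required kind.

Conversely, given such an $\fo$, define $\overline\fo$ by imposing \eqref{eqn:ori} for $x\in\cQ_\infty$. By Lemma \ref{lemma:ori}, $\overline\fo$ is continuous along paths and $\bQ$-invariant. For any $x\in\cX_\infty$, apply Lemma \ref{lemma:ori}\eqref{o2} to $\varphi=a_h$ with $h=f(x)^{-1}$. Here $\overline\varphi(x)$ is a unit, and $\det\Ad_h=1$ because $V$ is connected. So \eqref{eqn:ori} holds at $x$, and the two constructions are mutually inverse.
\end{proof}

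\begin{proof}[Proof of Corollary \ref{cor:main}]
\eqref{c1} By Step \ref{st5}, $(W/G)^k=W^k/G$ and $(Z/G)^k=Z^k/G$. A level shift preserves tame strong polyfold bundles, their maps and sc-Fredholm sections; see \cite[Proposition 7.12]{HWZ} for paracompactness. The zero set of a proper sc-Fredholm section is compact on every level \cite[Theorem 5.3 and its proof]{HWZ}. A shift changes neither the smooth points and paths nor the kernels and cokernels of linearizations, so it does not affect orientations.

\eqref{c2} Let $\fo$ be an orientation preserved by $G$. Smooth points are dense. Moreover, each point has a neighborhood in which any two smooth points are joined by a sc-smooth path, namely the image of a segment under a retraction. Hence the orientations of $s$ are the products $u\fo$ with $u:Z\to\{\pm1\}$ locally constant. By Theorem \ref{thm:main}\eqref{m3}, $\os$ is orientable exactly when some such $u$ satisfies $u(gz)=(\det\Ad_g)u(z)$. The components of $Z$ are open, so this equation can be solved separately on each $G$-orbit of components. A solution exists exactly when $\det\Ad$ is trivial on the stabilizer of every component.
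\end{proof}

The argument in \cite[\S4.2]{Zhou} takes conjugation to preserve the orientation of $G$. This can fail when $G$ is disconnected, and so can the conclusion.

\begin{example}\label{ex:O2}
Let $\E$ be an infinite-dimensional sc-Hilbert space, and put
\[
Z=SO(3)\times\E,\qquad W=Z\lhd\E,\qquad s(A,v)=v.
\]
The section $s$ is proper and sc-Fredholm, and an orientation of $SO(3)$ orients it. Embed $G=O(2)$ in $SO(3)$ by $g\mapsto\operatorname{diag}(g,\det g)$, and let it act by left multiplication on the first factor. The action is free. It preserves the orientation because $SO(3)$ is connected. So all hypotheses of \cite[Theorem 1.1]{Zhou} hold.

Since $s=\pi_G^*\os$ is transverse to zero, so is $\os$, with or without a level shift. Its zero set is $O(2)\backslash SO(3)=\R P^2$. An orientation of a transverse section orients its zero set \cite[Theorem 6.3]{HWZ}. Therefore $\os$ is not orientable.
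\end{example}

\end{document}
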